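# Void Percolation around Convex and Repeatedly Fractured Grains: An Exact Network and the Limiting Critical Porosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pore space among overlapping impermeable grains loses its long-range connectivity at a critical grain density. Priour recently located this threshold for polyhedra by constructing the void surfaces exactly, and found numerically that the critical porosity of repeatedly sliced cubes levels off near 5%. We strengthen both findings, with proofs. First, we construct a network that decides void connectivity exactly for arbitrary convex grains, curved or faceted. It covers all densities at once, in expected time linear in the volume. Second, we prove that the critical porosity of sliced grains has a limit. The limit is the critical porosity of a system of Crofton cells, whatever the shape and orientation of the parent solid. It is approached doubly exponentially fast in the mean number of sustained slices. The main step is a general bound: for isotropic grains with an exponential size tail, discarding all grains of radius above $t$ moves the void threshold by at most $e^{-ct}$.

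## I. Introduction

A porous solid is commonly modeled by overlapping grains placed at random with number density $\rho$. In terms of the reduced density $\eta=\rho\langle v_{\rm B}\rangle$, where $\langle v_{\rm B}\rangle$ is the mean grain volume, the porosity is $e^{-\eta}$. Unbounded grain clusters appear at a threshold $\eta_c^{\rm GC}$, and unbounded voids disappear at a threshold $\eta_c^{\rm V}$. Our subject is the second transition.

For spheres, void connectivity reduces exactly to that of a Voronoi network [2,3]. Other shapes have been studied by discretization or with tracer particles [4]. Priour [1] gave an exact treatment of polyhedra, with a cost linear in the volume at each density. He applied it to the Platonic solids and to cubes cut by random planes. For the sliced cubes, simulations up to about ten sustained slices indicate a limiting critical porosity of $0.050(1)$.

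On the rigorous side, the void transition around random balls is known to be nontrivial [5] and, for bounded radii, sharp [6]. Its location in high dimension is studied in [7]. Continuity of a threshold under truncation of large objects has been studied in the plane [8], for clusters of balls [9], and for long-range bonds [10]. We know of no published rate for the void threshold in three dimensions, where planar duality is unavailable.

In this work we first extend the exact linear-time treatment from polyhedra at one density to all convex grains at all densities (Theorem 1). We then bound the effect of rare large grains on the void threshold (Theorem 2).

Our principal result concerns structural disorder (Theorem 3). If $N_{\rm sust}$ is the mean number of slices that remove material, then for large $N_{\rm sust}$
$$
\bigl|\eta_c^{\rm V}-\eta_\infty\bigr|\le \exp\!\bigl(-c\,e^{N_{\rm sust}/\bar f}\bigr),\qquad \bar f=2+\frac{2\pi^2}{3}\approx 8.58 .
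$$
Here $\eta_\infty$ is the threshold for Crofton cells, the cells containing the origin in an isotropic Poisson tessellation by planes. We report no simulations and no new numerical thresholds.

## II. Methods

A grain is a set $x+K$ with $K$ compact and convex. The pairs $(x,K)$ form a Poisson process of intensity $dx\,\nu(dK)$, whose law we denote by $\mathbb P_\nu$. The void is the open complement of the union of the grains. We write $B_r(x)$ for a closed ball, $B_r=B_r(0)$, and $r(K)=\max_{y\in K}|y|$.

### An exact network for convex grains

Suppose $r(K)\le1$, and fix a maximal density $\bar\rho$. Give each grain an independent label $\tau_i$, uniform in $(0,\bar\rho)$. The grains with $\tau_i\le\rho$ then form the system at density $\rho$, as in the Newman–Ziff scheme [11].

We need one geometric operation, a convex feasibility problem. Given at most three grains and a possibly flat box, it returns a common point or reports that there is none. We count it, like an arithmetic operation, as one step.

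**Theorem 1.** *For $\Lambda=[0,L]^3$ with integer $L$, one can construct in $O(L^3)$ expected steps a weighted network that decides, for every $\rho\le\bar\rho$, whether the void joins the faces $x_1=0$ and $x_1=L$ within $\Lambda$. The exact density at which this crossing is lost, if it is at most $\bar\rho$, is found within the same bound.*

The construction replaces each grain by an inscribed polytope. Polytopes with prescribed intersections are a familiar device [12], and the nerve theorem has been combined with Alexander duality to count holes [13]. We need the following form.

**Lemma 1.** *Let $\Pi_i\subset K_i$, $i=1,\dots,n$, be compact convex sets in $\mathbb R^3$. Suppose that any three or fewer of the $\Pi_i$ have a common point whenever the corresponding $K_i$ do. Then two points outside $X=\bigcup K_i$ are connected in $\mathbb R^3\setminus X$ if and only if they are connected in $\mathbb R^3\setminus Y$, where $Y=\bigcup\Pi_i$.*

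*Proof.* Use coefficients in a field. The nerve of a family is the simplicial complex of its intersecting subfamilies. The nerve of the $\Pi_i$ is a subcomplex of that of the $K_i$ and contains its entire 2-skeleton. The inclusion of nerves is therefore onto in $H_2$.

A finite union of compact convex sets is homotopy equivalent to its nerve, compatibly with inclusions [14]. Hence $H^2(X)\to H^2(Y)$ is injective. By Alexander duality, which is natural under inclusion, so is $\tilde H_0(\mathbb R^3\setminus X)\to\tilde H_0(\mathbb R^3\setminus Y)$. Thus distinct components remain distinct. The converse holds because $Y\subset X$. ∎

*Proof of Theorem 1.* Clip the grains to $\Lambda$. Add the six faces of $\Lambda^+=[-1,L+1]\times[0,L]^2$ as walls, with label $0$. A crossing exists exactly when the points $(-\frac12,\frac L2,\frac L2)$ and $(L+\frac12,\frac L2,\frac L2)$ are connected in the complement of the clipped grains and the walls.

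For every intersecting subfamily of at most three of these sets that includes a grain, record one common point. Replace each grain by the convex hull $\Pi_i$ of the points recorded for it, and keep the walls. Lemma 1 applies to every subfamily, so the replacement preserves the crossing at every density.

Divide $\Lambda^+$ into unit voxels. Cut each voxel by its own face planes and by the planes defining the $\Pi_i$ that meet it. Each resulting relatively open convex cell, of any dimension, lies inside or outside each polytope and wall. Take these cells as nodes. Weight each by the least label of a polytope or wall containing it, or by $\infty$ if there is none. Join two nodes when one cell meets the closure of the other.

At density $\rho$, the uncovered part of $\Lambda^+$ is the union of the cells of weight greater than $\rho$. A finite union of connected sets has the same components as the graph defined by this joining rule. The crossing is therefore lost at the maximum, over network paths between the two points, of the least weight on the path. This bottleneck value can be computed in time linear in the size of the network [15].

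The work for one voxel is bounded by a polynomial in the number of grains centered within a fixed distance of it. That number is Poisson with bounded mean, so the expected total is $O(L^3)$. ∎

No general-position assumption is needed. The network records connectivity only, not void shapes, and we have not optimized its size.

### The effect of rare large grains

For a measure $\mu$ on shapes, let $\rho_c(\mu)$ be the supremum of those $\rho$ for which the void under $\mathbb P_{\rho\mu}$ has an unbounded component with positive probability. Let $\mu_t$ be the restriction of $\mu$ to $\{r(K)\le t\}$, without renormalization.

**Theorem 2.** *Given $A,\kappa,\bar\rho>0$, there are $c,t_0>0$ with the following property. Let $\mu$ be a rotation-invariant probability law with $\mu(r>y)\le Ae^{-\kappa y}$ for all $y\ge0$, and with $\rho_c(\mu)<\bar\rho$. Then*
$$
\rho_c(\mu)\le\rho_c(\mu_t)\le(1+e^{-ct})\,\rho_c(\mu)\qquad(t\ge t_0).
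$$

The first inequality is monotonicity. For the second, we show that just above the threshold a ball of radius $2t$ is sealed off with a probability far greater than that of finding a grain larger than $t$. We then show that, whenever this is so, large grains can be traded for a slight increase in density.

The plan follows the enhancement method of Aizenman and Grimmett [16] and the interpolation of Duminil-Copin, Goswami, Rodriguez and Severo [17]. Step 3 below adapts the cluster-merging argument of Benjamini and Tassion [18].

We use the following published facts. In (ii) and (iii), $f$ is a bounded function of a Poisson configuration $\omega$ with finite intensity measure $m$, and $D_zf=f(\omega+z)-f(\omega)$.

- **(i)** Events preserved by adding grains are positively correlated (Harris) [19].
- **(ii)** $\operatorname{Var}f\le\int\mathbb E(D_zf)^2\,m(dz)$ (Poincaré) [19].
- **(iii)** If $m$ is a combination of fixed measures with coefficients depending smoothly on $\xi$, then $\partial_\xi\mathbb Ef=\int\mathbb E D_zf\;\partial_\xi m(dz)$ (Russo) [19].
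- **(iv)** Lattice fields with a fixed range of dependence and density tending to one dominate independent fields with density tending to one [20].
- **(v)** In $\mathbb R^d$, $d\ge2$, the void around Poisson balls whose radius has a finite $d$th moment percolates at small positive intensity [5].

Below, $t$ is large, and all constants and $o(1)$ terms depend only on $A,\kappa,\bar\rho$. Set
$$
R=2t,\qquad M=e^{\kappa t/16},\qquad \gamma=\frac1{4\cdot25^3}.
$$
Let $D_t(x)$ be the event that no void path joins $B_R(x)$ to $\partial B_M(x)$, and put $D_t=D_t(0)$.

**Proposition.** *If $\rho\le2\bar\rho$ and $\mathbb P_{\rho\mu_t}(D_t)\le M^{-4}$, then the void percolates under $\mathbb P_{(1-M^{-\gamma})\rho\mu}$.*

We need a standard topological fact.

**Lemma 2.** *Suppose a closed spherical shell is the union of two closed sets, red and blue, each containing a path between the two boundary spheres. Then their intersection contains a connected set joining the spheres.*

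*Proof.* Otherwise the intersection splits into disjoint compact parts, the first missing the outer sphere and the second missing the inner sphere. Choose a continuous real function $f$ equal to $0$ on the first part and the inner sphere, and to $1$ on the second part and the outer sphere. The map equal to $e^{2\pi if}$ on the red set and to $1$ on the blue set is continuous. It winds once along a loop that goes out by the red path, returns by the blue path, and is closed along the spheres. This is impossible, since the shell is simply connected. ∎

*Proof of the Proposition.* We work under $\mathbb P_{\rho\mu_t}$. A *site* is a point $z\in R\mathbb Z^3$, and its cube is $Q_z=z+[-R/2,R/2]^3\subset B_R(z)$.

**Step 1: Nearby points are separated by few grains.** Put $\ell=R^{4/5}$. For $d=|x-y|\in[\ell,7R]$, let $q$ be the probability that no void path in $B_d(x)$ joins $B_\ell(x)$ to $B_\ell(y)$. By isotropy, $q$ depends only on $d$.

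Cover $\partial B_R$ by at most $C(R/\ell)^2$ balls $B_\ell(x_i)$ centered on it. Cover each $\partial B_d(x_i)$ likewise by at most $C(R/\ell)^2$ balls $B_\ell(y_{ij})$. A void path from $B_R$ to $\partial B_M$ contains, for some $i$ and $j$, a path in $B_d(x_i)$ from $B_\ell(x_i)$ to $B_\ell(y_{ij})$. By (i),
$$
q^{\,C(R/\ell)^4}\le\mathbb P(D_t)\le e^{-\kappa R/8},\qquad\text{so}\qquad q\le e^{-cR^{1/5}}. \tag{1}
$$

Call a site $z$ *good* if both of the following hold:

- The connection above exists for all $x,y\in\mathbb Z^3\cap B_{3R+1}(z)$ with $|x-y|\ge\ell$.
- Every segment in $B_{4R}(z)$ of length at most $2\ell$ meets at most $C_1\ell$ grains.

Each such segment lies within unit distance of one of $O(R^6)$ segments with integer endpoints and length at most $2\ell+2$. The number of grains meeting the unit neighborhood of one of these is Poisson with mean at most $C\ell$. For large enough $C_1$, it exceeds $C_1\ell$ with probability at most $e^{-\ell}$. Together with (1), this shows that a site is bad with probability $p=o(1)$.

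At a good site, any two points of $B_{3R}(z)$ are joined either by one short segment, or by two short segments and a void path. The resulting path lies in $B_{11R}(z)$ and meets at most $T=\lceil2C_1\ell\rceil$ grains.

Those grains, and all grains that determine goodness, are centered in $B_{12R}(z)$. Hence they are centered in the $25^3$ cubes nearest $z$. Call sites *separated* if these blocks of cubes have no cube in common.

**Step 2: Deleting grains in groups.** Deleting $T$ grains by independent thinning would be too costly for an exponential rate, so we correlate the deletions. Independently, mark each grain with probability $\delta=R^{-4}$ and activate each cube with probability $h=M^{-\gamma}$. Delete the marked grains centered in active cubes.

We claim that the survivors can be coupled to contain a Poisson process with shape measure $(1-h)\rho\mu_t$. The number of marked grains in a cube is Poisson with mean $u\le\frac12$. The number of marked survivors equals $j\ge1$ with probability $(1-h)e^{-u}u^j/j!$. This is at least the probability of $j$ under a Poisson law of mean $(1-4h)u$, because
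$$
e^{4hu}(1-4h)^j\le e^{-2h}\le1-h .
$$
So the number of marked survivors dominates that Poisson law. Given their number, these grains are independent and identically distributed. Different cubes are independent, and so are the unmarked grains. The survivors therefore contain a Poisson process with shape measure $(1-4h\delta)\rho\mu_t$, which proves the claim.

On the other hand, any specified set of at most $T$ grains centered in $B_{12R}(z)$ is entirely deleted with probability at least
$$
h^{25^3}\delta^T=M^{-1/4}e^{-4T\ln R}\ge M^{-1/2}. \tag{2}
$$
Here we used $T\ln R=o(R)$, which is the purpose of Step 1. Given the grains, such deletions at separated sites are independent.

**Step 3: Merging the long void paths.** For each site $z$ at which $D_t(z)$ fails before deletion, choose a void path $\Gamma_z\subset B_M(z)$ from $B_R(z)$ to $\partial B_M(z)$. Take the first suitable one in a fixed countable list of polygonal paths, so that the choice is local. We show that the following holds with probability $1-o(1)$:

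> (∗) The paths $\Gamma_z$ exist for all sites $z\in B_{M/8}$, and after deletion they are all connected by the void within $B_{2M}$.

Put $J=\lceil3\log_2M\rceil$, $\Delta=M/(8J)$, and $V_i=B_{M/4-i\Delta}$ for $0\le i\le J$. Thus $V_J=B_{M/8}$. There are at most $M^3$ sites in $V_0$, so all their paths exist with probability at least $1-M^{-1}$.

A *chain* is a sequence of $W=\lfloor\Delta/(6R)\rfloor$ distinct sites in $V_0$ whose consecutive cubes touch. Greedy selection extracts $k=\lceil W/49^3\rceil$ mutually separated sites from any chain. The probability that at least half of them are bad is at most $2^kp^{k/2}$. There are at most $M^326^W$ chains, while $p=o(1)$ and $W/\ln M\to\infty$. Hence, with probability $1-o(1)$, every chain contains at least $k/2$ separated good sites.

Fix a grain configuration with these two properties. At stage $i$, carry out the deletions in the cubes whose sites lie outside $V_i$. Put two sites of $V_0$ in the same class if their paths are then connected by the void within $B_{2M}$. Let $U_i$ be the number of stage-$i$ classes that meet $V_i$.

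Suppose at least two stage-$i$ classes meet $V_{i+1}$, and let $\mathcal C$ be one of them. Color the cubes $Q_z$ with $z\in V_i$ as follows:

- red, if $B_R(z)$ meets $\Gamma_y$ for some $y\in\mathcal C$;
- blue, if $B_R(z)$ meets $\Gamma_y$ for some $y\in V_i\setminus\mathcal C$.

Every such cube has at least one color, since $B_R(z)$ meets $\Gamma_z$. These cubes cover the middle third of the shell between $V_{i+1}$ and $V_i$. That middle third is crossed in red cubes by a path of $\mathcal C$, and in blue cubes by a path of another class meeting $V_{i+1}$.

By Lemma 2, it is also crossed by a connected set of points having both colors. The cubes meeting this set contain a chain. At each site $z$ of the chain, $B_{3R}(z)$ meets both a path of $\mathcal C$ and a path of another class meeting $V_i$.

At each of the chain's separated good sites, deleting at most $T$ specified grains joins these two paths. Since $\Delta/R\to\infty$, the cubes involved have their sites in $V_i\setminus V_{i+1}$. Their marks and activations are therefore independent of stage $i$. By (2), the conditional probability that $\mathcal C$ joins no other class meeting $V_i$ at stage $i+1$ is at most
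$$
(1-M^{-1/2})^{k/2}\le e^{-M^{1/3}} .
$$

There are at most $JM^3$ pairs of a stage and a class, so with probability $1-o(1)$ no such failure occurs. Then, for each $i$, either $U_{i+1}\le1$, or every class counted by $U_{i+1}$ contains two classes counted by $U_i$. Thus $U_{i+1}\le\max(1,U_i/2)$. Since $U_0\le M^3\le2^J$, we get $U_J\le1$, which proves (∗).

**Step 4: Percolation with the large grains restored.** Choose a multiple $a$ of $R$ in $[M/16,M/8]$. Call $x\in a\mathbb Z^2\times\{0\}$ *open* if (∗) holds when recentered at $x$. If $x$ is open and $y$ is a lattice neighbor, then $\Gamma_x$ and $\Gamma_y$ are connected within $B_{2M}(x)$. Openness is determined within $B_{3M}(x)$. By (iv), the closed points are dominated by an independent field of density $o(1)$.

Now add independent grains with shape measure $\rho(\mu-\mu_t)$. Say that such a grain $y+K$ *spoils* $x$ if $|x-y|\le2M+r(K)$. An infinite lattice path of open, unspoiled points yields an unbounded void component.

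Project the spoiling grains onto the plane, and measure lengths in units of $M$. For $j\ge1$, the points spoiled by grains with $(j-1)M<r\le jM$ are covered by Poisson discs of radius $j+2$. Their intensity is at most
$$
2\rho M^3(j+2)\,\mu\bigl(r>\max\{t,(j-1)M\}\bigr)\le o(1)\,e^{-j},
$$
uniformly in $j$. Here we used $e^{-\kappa t}=M^{-16}$. The independent field of closed points can likewise be covered by Poisson unit discs of intensity $o(1)$.

Enlarge every radius by one. The resulting discs are dominated by a Poisson disc model with a fixed radius law of exponential tail and intensity $o(1)$. By (v), their complement has an unbounded component. The lattice points whose closed $a\times a$ squares meet this component are open and unspoiled, and they include an infinite lattice path.

So the void percolates. By Step 2, the final configuration contains a Poisson process with shape measure $(1-h)\rho\mu$, whose void percolates as well. ∎

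We next compare a large grain with a change of density. Let $O_n$ be the event that a void path joins $0$ to $\partial B_n$, and put $\theta_n(\nu)=\mathbb P_\nu(O_n)$. Call an added grain *pivotal* if $O_n$ holds before its addition and fails afterwards. Define
$$
I(K)=\int\mathbb P_\nu(x+K\text{ is pivotal})\,dx .
$$

**Lemma 3.** *Let $\nu$ be a finite measure supported on $\{r\le R\}$, and let $n>2M$. For every shape $K_0$ with $r(K_0)\le R$,*
$$
I(K_0)\le\frac{2|B_{M+R}|}{\mathbb P_\nu(D_t)}\int I(K)\,\nu(dK).
$$

*Proof.* Fix $x$ and condition on the grains centered outside $B_{M+R}(x)$. The event $D_t(x)$ is independent of them. Write $\mathbb P'$ for the conditional law and $g=\mathbb P'(O_n)$. Let $E$ be the event that no void path from $0$ to $\partial B_n$ avoids $B_R(x)$. If $x+K_0$ is pivotal, then $O_n\cap E$ occurs.

Since $n>2M$, a path from $0$ to $\partial B_n$ cannot stay in $B_M(x)$. Hence $E\cap D_t(x)$ excludes $O_n$. Both $E$ and $D_t(x)$ are preserved by adding grains, so (i) gives $\mathbb P'(E)\,\mathbb P_\nu(D_t)\le1-g$. Therefore
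$$
\mathbb P'(x+K_0\text{ is pivotal})\le\min\Bigl\{g,\frac{1-g}{\mathbb P_\nu(D_t)}\Bigr\}\le\frac{2g(1-g)}{\mathbb P_\nu(D_t)} .
$$
By (ii),
$$
g(1-g)\le\int_{B_{M+R}(x)}dy\int\nu(dK)\,\mathbb P'(y+K\text{ is pivotal}).
$$
Average over the conditioning and integrate over $x$. ∎

*Proof of Theorem 2.* Put $t_j=2^jt$, $M_j=e^{\kappa t_j/16}$, and $\alpha_j=M_j^{-8}$. Take any $\rho\le2\bar\rho$ with $(1-M_0^{-\gamma})\rho>\rho_c(\mu)$. The Proposition, applied at each $t_j$, forces
$$
\mathbb P_{\rho\mu_{t_j}}(D_{t_j})>M_j^{-4}\qquad(j\ge0). \tag{3}
$$

Let $\sigma_j=\rho\exp\bigl(\sum_{i\ge j}\alpha_i\bigr)$, so that $\rho\le\sigma_j\le3\bar\rho$. Interpolate between $\sigma_j\mu_{t_j}$ and $\sigma_{j+1}\mu_{t_{j+1}}$ by
$$
\nu_\xi=\sigma_je^{-\alpha_j\xi}\bigl[\mu_{t_j}+\xi(\mu_{t_{j+1}}-\mu_{t_j})\bigr],\qquad0\le\xi\le1 .
$$
Since $\nu_\xi\ge\rho\mu_{t_j}$, the bound (3) also holds under $\nu_\xi$. The measure $\mu_{t_{j+1}}-\mu_{t_j}$ has mass at most $AM_j^{-16}$. For $n>2M_j$, fact (iii) and Lemma 3 give
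$$
\frac{d}{d\xi}\theta_n(\nu_\xi)\ge\bigl(\alpha_j-CM_j^{-16}M_j^{3}M_j^{4}\bigr)\int I\,d\nu_\xi\ge0 .
$$

Given $n$, let $j$ be the first index with $2M_j\ge n$. Chaining the inequalities for the earlier indices,
$$
\theta_n(\sigma_0\mu_t)\le\theta_n(\sigma_j\mu_{t_j})\le\theta_n(\rho\mu_{t_j})\le\theta_n(\rho\mu)+CM_j^{-13}.
$$
The last term bounds the probability that a grain with $r>t_j$ meets $B_n$.

As $n\to\infty$, the right side tends to zero, because $\rho>\rho_c(\mu)$. So the void component of the origin is almost surely bounded under $\mathbb P_{\sigma_0\mu_t}$. The same holds at every rational point, and hence for all components. Thus $\rho_c(\mu_t)\le\sigma_0$. Taking the infimum over $\rho$ gives
$$
\rho_c(\mu_t)\le\frac{\exp(2M_0^{-8})}{1-M_0^{-\gamma}}\,\rho_c(\mu),
$$
which proves the theorem. ∎

## III. Structurally Disordered Grains

Let the parent solid $G$ be any convex body with $B_{r_0}\subset G\subset B_{r_1}$, where $r_0>0$. It may be aligned, or rotated according to any law. Cut it by independent Poisson planes $\{x\cdot u=p\}$, $p>0$, with intensity $2s\,dp\,du$. Here $du$ is the uniform probability measure on directions and $s$ sets the fracture intensity. As in [1], the piece containing the origin is retained.

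The mean number of planes meeting a convex body $K$ is $s\,b(K)$, where $b$ is the mean width. This is the motion-invariant law of random planes. Reference [1] does not specify its law of plane offsets in detail, so we also treat other isotropic choices.

Let $Z$ be the cell containing the origin when all of space is cut with $s=1$. This is the Crofton cell [21]. Let $\mu$ be its law, and set $\eta_\infty=64\pi\rho_c(\mu)$.

**Theorem 3.** *The constant $\eta_\infty$ is positive and finite. For every parent solid and orientation law, the following hold.*

*(a) There is $c>0$ such that $|\eta_c^{\rm V}(s)-\eta_\infty|\le e^{-cs}$ for all large $s$.*

*(b) With $\bar f=2+2\pi^2/3$, there is a constant $C_G$ such that $N_{\rm sust}=\bar f\ln s+C_G+o(1)$. Consequently, for some $c'>0$ and all large $N_{\rm sust}$,*
$$
\bigl|e^{-\eta_c^{\rm V}}-e^{-\eta_\infty}\bigr|\le\bigl|\eta_c^{\rm V}-\eta_\infty\bigr|\le\exp\!\bigl(-c'e^{N_{\rm sust}/\bar f}\bigr).
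$$

*(c) If the plane intensity is instead $2s\,w(p)\,dp\,du$, with $w\geq 0$ bounded, continuous at $0$, and $w(0)=1$, then still $\eta_c^{\rm V}(s)\to\eta_\infty$.*

Part (c) includes planes with uniform normals passed through uniform points of a circumscribed unit ball. In that case $w(p)=1-p^2$ for $p\le1$.

*Proof.* Choose finitely many unit vectors such that every direction is within an angle $\pi/6$ of one of them. Suppose that for each chosen vector some plane has its normal within $\pi/6$ of it and has offset below $y/2$. Then every point with $|x|\ge y$ is cut away. It follows that
$$
\mu(r>y)\le Ae^{-\kappa y},\qquad\kappa=\tfrac12\bigl(1-\cos\tfrac\pi6\bigr). \tag{4}
$$
Since $Z\subset B_{r(Z)}$, fact (v) gives $\rho_c(\mu)>0$. Also, $Z\supset B_1$ with probability $e^{-2}$, and the void around unit balls does not percolate at high density. Hence $\rho_c(\mu)<\infty$.

(a) Magnification leaves $\eta$ unchanged. The fragment magnified by $s$ has the law of $Z\cap sG$; call this law $\mu^s$. The fragment is always contained in $Z$, and it equals $Z$ when $r(Z)\le r_0s$. Therefore, by Theorem 2,
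$$
\rho_c(\mu)\le\rho_c(\mu^s)\le\rho_c(\mu_{r_0s})\le(1+e^{-cs})\,\rho_c(\mu). \tag{5}
$$
Only the Crofton cell needs to be isotropic here, so aligned parents are covered.

A point $x$ lies in $Z$ when no plane meets the segment $[0,x]$, which has probability $e^{-|x|/2}$. Thus
$$
\mathbb E|Z\cap sG|=\int_{sG}e^{-|x|/2}\,dx=64\pi-O(s^2e^{-r_0s/2}). \tag{6}
$$
Multiplying (5) and (6), and decreasing $c$, proves (a).

(b) Imposing the planes in random order amounts to letting the intensity grow from $0$ to $s$. At intensity $\sigma$, planes cut the current fragment at a rate equal to its mean width. Hence
$$
N_{\rm sust}=\int_0^s\mathbb E\,b(Z\cap\sigma G)\,\frac{d\sigma}{\sigma}.
$$
The integrand is bounded near zero. By (4), $\mathbb E\,b(Z\cap\sigma G)$ tends to $\mathbb E\,b(Z)$ exponentially fast. So $N_{\rm sust}=\mathbb E\,b(Z)\ln s+C_G+o(1)$.

Almost surely, a plane carries a facet of $Z$ exactly when it meets the cell formed by the other planes. The Mecke formula [19] therefore identifies $\mathbb E\,b(Z)$ with the mean number of facets. The Crofton cell is almost surely a simple polytope, and it has $4\pi^2/3$ vertices on average [21]. Euler's relation then gives $2+2\pi^2/3$ facets on average. Inserting the resulting expression for $s$ into (a) proves (b).

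(c) Fix $0<\epsilon<1$, and choose $0<p_0\le r_0$ with $|w-1|\le\epsilon$ on $[0,p_0]$. By thinning the planes, the magnified fragment $F$ can be coupled so that
$$
Z^+\cap B_{sp_0}\subset F\subset Z^- .
$$
Here $Z^+$ has the law of $Z/(1+\epsilon)$. The set $Z^-$ is the cell of the origin in $B_{sr_1}$ cut by planes of intensity $2(1-\epsilon)\,dp\,du$, restricted to $p\le sp_0$.

The law of $Z^-$ is isotropic. It has an exponential tail uniformly in $s$: for $y\le sr_1$, repeat the proof of (4) with offsets below $yp_0/(2r_1)$. Its threshold is uniformly bounded, since for large $s$ it contains $B_1$ with probability at least $e^{-2}$. On $\{r\le sp_0/2\}$, its law agrees with that of $Z/(1-\epsilon)$.

Apply Theorem 2 to $Z^+$ and to $Z^-$, using the uniformity of its constants. Every limit point of the critical number density for $F$ then lies between $(1-\epsilon)^3\rho_c(\mu)$ and $(1+\epsilon)^3\rho_c(\mu)$. By the uniform tail bound, every limit point of $\mathbb E|F|$ lies between $64\pi(1+\epsilon)^{-3}$ and $64\pi(1-\epsilon)^{-3}$. Let $\epsilon\to0$. ∎

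The limiting mean facet number $\bar f\approx8.58$ is consistent with the peak at eight facets observed in [1]. Part (a) also proves that the gap between aligned and randomly oriented parents closes, as anticipated there.

For the motion-invariant law, two further consequences are immediate. First, (5) and (6) give a bound with no unknown constants, valid for every $s$:
$$
\eta_\infty\le\eta_c^{\rm V}(s)\,\frac{64\pi}{\int_{sG}e^{-|x|/2}\,dx}.
$$
Second, $Z\cap sG$ increases with $s$, so the critical number density for grain clusters is nonincreasing. By (6), $\eta_c^{\rm GC}(s)$ also converges, although it had not visibly saturated in [1]. We do not identify that limit or its rate.

## IV. Conclusions

Void connectivity around arbitrary convex grains can be decided exactly from intersections of at most three grains. A single network, built in expected linear time, serves all densities.

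For repeatedly fractured grains, the saturation of the critical porosity is now a theorem. The limit is the critical porosity of Crofton cells, independent of the parent solid and its orientation. The error is exponentially small in the fracture intensity, and doubly exponentially small in the number of sustained slices.

The constants in our rate are not optimized, and they do not certify that ten slices lie in the asymptotic regime. The value $0.050(1)$ of [1] therefore remains a numerical estimate of the limit. Theorem 3 shows that it can be tested directly by using Crofton cells as the grains.
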